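\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\def\RP{\mathbb{R}\mathrm{P}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\HP{\mathbb{H}\mathrm{P}}
\def\Pin{\operatorname{Pin}(2)}
\def\HH{\mathbb{H}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Odd maps on complex projective spaces \\ and the Pfister--Stolz level problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level of a space with a free involution is the least $q$ for which the space has an odd map to $S^{q-1}$. Pfister and Stolz estimated this number for odd-dimensional real and complex projective spaces in 1987, and Stolz found its exact value in the real case two years later. We give the exact value in the complex case: for $p\geq2$, the level of $\CP^{2p-1}$ is $2p+2$, $2p+3$ or $2p+4$, according to the residue of $p$ modulo~8. The proof shows that the question is equivalent to a stable $\Pin$-equivariant problem from gauge theory, which Hopkins, Lin, Shi and Xu have solved. We then study the lens spaces that interpolate between $\RP^{4p-1}$ and $\CP^{2p-1}$. Adams filtration and equivariant $KO$-theory give explicit conditions under which their level equals that of $\CP^{2p-1}$.
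\end{abstract}

\section{Introduction}
The level of a commutative ring is the least number of squares whose sum is $-1$. Dai, Lam and Peng~\cite{DLP} used the Borsuk--Ulam theorem to show that every positive integer is the level of some ring. Their argument leads to the following invariant.

\begin{definition}
Let $X$ be a space with a free involution $\tau$. The level $s(X)$ is the least $q$ for which there is a continuous map $f\colon X\to S^{q-1}$ that is odd, meaning that $f(\tau x)=-f(x)$.
\end{definition}

Thus $s(X)$ is one more than the $\mathbb{Z}_2$-index of $X$. By a theorem of Dai and Lam~\cite{DL}, it is also the level of the ring of continuous functions $f\colon X\to\mathbb{C}$ with $f(\tau x)=\overline{f(x)}$.

\medskip
After spheres, the basic examples are the odd-dimensional projective spaces. Multiplication by $i$ on $\mathbb{C}^n$ induces a free involution on $\RP^{2n-1}$. Multiplication by $j$ on $\HH^p$ induces the free involution
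$$
[z_1:w_1:\cdots:z_p:w_p]\longmapsto[-\overline{w}_1:\overline{z}_1:\cdots:-\overline{w}_p:\overline{z}_p]
$$
on $\CP^{2p-1}$. Ordinary cohomology says little about their levels, because the characteristic class of either double covering has trivial cube. Pfister and Stolz~\cite{PS} took up the problem for both families and showed that the levels grow linearly with the dimension. The real case was then settled.

\begin{theo}[Stolz~\cite{S}]\label{stolz}
For $n\geq2$,
$$
s(\RP^{2n-1})=\begin{cases}
n+1, & n\equiv0,2\pmod 8,\\
n+2, & n\equiv1,3,4,5,7\pmod 8,\\
n+3, & n\equiv6\pmod 8.
\end{cases}
$$
\end{theo}

In the complex case one has the estimates
\begin{equation}\label{old}
2p+1\leq s(\RP^{4p-1})\leq s(\CP^{2p-1})\leq3p.
\end{equation}
The middle inequality comes from the projection $\RP^{4p-1}\to\CP^{2p-1}$, with $j$ serving as the complex structure on $\HH^p$. The last one comes from the quadratic map $(x_1,\ldots,x_p)\mapsto(\overline{x}_1ix_1,\ldots,\overline{x}_pix_p)$. We do not know of any determination of $s(\CP^{2p-1})$ in the literature. Our main result gives its value for every $p$.

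\begin{theo}\label{main}
We have $s(\CP^1)=3$ and, for $p\geq2$, $s(\CP^{2p-1})=\ell(p)$, where
$$
\ell(p)=\begin{cases}
2p+2, & p\equiv1,2,5,6\pmod 8,\\
2p+3, & p\equiv3,4,7\pmod 8,\\
2p+4, & p\equiv0\pmod 8.
\end{cases}
$$
\end{theo}

\begin{remark}{\em
The deep input in Theorem~\ref{main} is the computation by Hopkins, Lin, Shi and Xu~\cite{HLSX} quoted as Theorem~\ref{hlsx} below. It completed a line of work that began with Furuta's $10/8$ theorem~\cite{F} on spin 4-manifolds. Our contribution to Theorem~\ref{main} is to identify their stable equivariant problem with the unstable level problem. This step is short, and it uses the Euler class method that Stolz applied in the real case.
}\end{remark}

The theorem has the following covering form.

\begin{corollary}\label{cover}
Let $p\geq2$. The least number of closed sets that cover $\CP^{2p-1}$, none of which contains a pair $\{x,jx\}$, is $\ell(p)+1$.
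\end{corollary}

By Theorems~\ref{stolz} and~\ref{main}, the middle inequality in~(\ref{old}) is strict exactly when $p>1$ and $p\equiv0,1\pmod4$. To see where the level rises, we factor the projection through lens spaces. For even $m$, let $C_m\subset S^1$ be the group of $m$th roots of unity, and give $L^{4p-1}(m)=S(\HH^p)/C_m$ the free involution induced by $j$. There are equivariant projections
\begin{equation}\label{proj}
\RP^{4p-1}=L^{4p-1}(2)\longrightarrow L^{4p-1}(m)\longrightarrow\CP^{2p-1}.
\end{equation}

\begin{theo}\label{lens}
Let $p\geq2$, and let $m=2^km'$ with $k\geq1$ and $m'$ odd. Then $s(L^{4p-1}(m))$ does not depend on $m'$, and it is a non-decreasing function of $k$. It equals $\ell(p)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p\equiv2,3\pmod4$;
\item $k\geq p+2$;
\item $p\equiv4\pmod8$ and $2^k>2p$.
\end{enumerate}
\end{theo}

Theorem~\ref{lens} is not a complete answer for lens spaces. When $p\equiv0,1\pmod4$, the values $k\geq2$ not covered by (b) or (c) remain open.

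\section{Levels and stable Euler classes}
Let $N=\Pin=S^1\cup jS^1\subset\HH$. This group acts freely on $X=S(\HH^p)$ by left multiplication. For even $m$, put $Q(m)=C_m\cup jC_m$, a subgroup of order $2m$. Let $\sigma$ be the real line on which $S^1$ acts trivially and $j$ acts by $-1$.

\medskip
Let $G$ be either $N$ or one of the groups $Q(m)$, and put $T=G\cap S^1$. Then $X/T$ is $\CP^{2p-1}$ or $L^{4p-1}(m)$. An odd map $X/T\to S^{q-1}$ is the same thing as a $G$-map $X\to S(q\sigma)$. The orbit space $Y_G=X/G$ is a closed connected manifold of dimension at most $4p-1$.

\medskip
For a representation $V$ of $G$, write $S^V$ for its one-point compactification, and $a_V\colon S^0\to S^V$ for the inclusion of $\{0,\infty\}$. We also write $V$ for the associated vector bundle over $Y_G$. Since $G$ acts freely on $X$, a stable $G$-map $X_+\to S^{q\sigma}$ is a stable section of the corresponding sphere bundle over $Y_G$. Hence
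$$
\{X_+,S^{q\sigma}\}^G=\pi^0\bigl(Y_G^{-q\sigma}\bigr),
$$
where the right-hand side is the stable cohomotopy of the Thom spectrum of $-q\sigma$; see~\cite{CJ}.

\begin{definition}
The stable Euler class $e_G(q)\in\pi^0(Y_G^{-q\sigma})$ is the class of the composite
$$
X_+\longrightarrow S^0\xrightarrow{\ a_{q\sigma}\ }S^{q\sigma}.
$$
\end{definition}

The next statement is an instance of the usual metastable criterion for a vector bundle to have a nowhere zero section (see~\cite{CJ,S}). We include the proof to make the range explicit.

\begin{proposition}\label{euler}
If $s(X/T)\leq q$, then $e_G(q)=0$. The converse holds for $q\geq2p+1$.
\end{proposition}

\begin{proof}
Put $W=q\sigma$. For a representation $U$, let $P_U$ be the space of paths in $\Omega^US^{U\oplus W}$, parametrized by $[0,\infty]$, from the inclusion $S^U\to S^{U\oplus W}$ to the constant map. By definition, $e_G(q)=0$ if and only if there is a $G$-map $X\to P_U$ for some $U$. The formula
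$$
\rho(w)(t)(u)=(u,tw)
$$
defines a $G$-map $\rho\colon S(W)\to P_U$. This proves the first assertion.

Now forget the action and fix $w_0\in S(W)$. Concatenation with the reverse of the path $\rho(w_0)$ is a homotopy equivalence $P_U\simeq\Omega^{n+1}S^{n+q}$, where $n=\dim U$. It carries $\rho$ to the iterated suspension map $S^{q-1}\to\Omega^{n+1}S^{n+q}$. By Freudenthal's theorem, $\rho$ is therefore $(2q-3)$-connected.

If $q\geq2p+1$, then $\dim Y_G\leq4p-1\leq2q-3$. By obstruction theory, every section of $X\times_GP_U\to Y_G$ then lifts, up to fibrewise homotopy, to a section of $X\times_GS(W)\to Y_G$. Such a section is a $G$-map $X\to S(W)$.
\end{proof}

\begin{lemma}\label{transfer}
For $q\geq1$, the order of $e_G(q)$ is a power of $2$. If $e_G(q)$ vanishes on a covering of $Y_G$ of odd degree, then $e_G(q)=0$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y'\to Y_G$ be a covering of degree $t$. Pullback followed by transfer is multiplication by $\pi_!(1)=t+\varepsilon$. The class $\varepsilon$ restricts to zero at a point, so it is nilpotent, because $Y_G$ is a finite connected complex. If $\pi^*e_G(q)=0$, then $te_G(q)=-\varepsilon e_G(q)$, and hence a power of $t$ kills $e_G(q)$.

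The bundle $\sigma$ is trivial on the double covering $X/T$, so the Euler class vanishes there. This gives the first assertion. The second follows by taking $t$ odd.
\end{proof}

\section{Furuta--Mahowald classes and complex projective spaces}
Following~\cite{HLSX}, a \emph{Furuta--Mahowald class} of type $(p,q)$ is a stable $N$-map $\gamma\colon S^{p\HH}\to S^{q\sigma}$ such that $\gamma\circ a_{p\HH}=a_{q\sigma}$ in the $N$-equivariant stable homotopy category.\footnote{The pair $(p,q)$ is called the level of the class in~\cite{HLSX}. We say ``type'' to avoid a clash of terms.}

\begin{theo}[Hopkins--Lin--Shi--Xu~\cite{HLSX}]\label{hlsx}
For $p\geq2$, a Furuta--Mahowald class of type $(p,q)$ exists if and only if $q\geq\ell(p)$.
\end{theo}

The cofibre sequence $X_+\to S^0\to S^{p\HH}$ induces an exact sequence
$$
\{S^{p\HH},S^{q\sigma}\}^N\longrightarrow\{S^0,S^{q\sigma}\}^N\longrightarrow\{X_+,S^{q\sigma}\}^N.
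$$
The first map is composition with $a_{p\HH}$, and the second takes $a_{q\sigma}$ to $e_N(q)$. So a Furuta--Mahowald class of type $(p,q)$ exists exactly when $e_N(q)=0$. For $p\geq2$, Theorem~\ref{hlsx} thus reads
\begin{equation}\label{critical}
e_N(q)=0\quad\Longleftrightarrow\quad q\geq\ell(p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The involution on $\CP^1=S^2$ is antipodal, so the case $p=1$ is the Borsuk--Ulam theorem. Let $p\geq2$.

For $q=s(\CP^{2p-1})$, the first part of Proposition~\ref{euler} gives $e_N(q)=0$. Hence $q\geq\ell(p)$ by~(\ref{critical}). Conversely, $e_N(\ell(p))=0$ and $\ell(p)\geq2p+1$. The second part of Proposition~\ref{euler} therefore produces an odd map $\CP^{2p-1}\to S^{\ell(p)-1}$.
\end{proof}

\begin{example}{\em
The first values of the terms in~(\ref{old}) are as follows.
$$
\begin{array}{c|ccccccccc}
p&1&2&3&4&5&6&7&8&9\\ \hline
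s(\RP^{4p-1})&3&6&9&9&11&14&17&17&19\\
s(\CP^{2p-1})&3&6&9&11&12&14&17&20&20\\
3p&3&6&9&12&15&18&21&24&27
\end{array}
$$
Thus $\CP^7$ is the first case in which neither bound for $s(\CP^{2p-1})$ in~(\ref{old}) is attained.
}\end{example}

\begin{proof}[Proof of Corollary~\ref{cover}]
This is the classical Lusternik--Schnirelmann argument. Project the facets of an inscribed regular simplex radially onto $S^{\ell(p)-1}$. This covers the sphere by $\ell(p)+1$ closed sets without antipodal pairs. Their inverse images under an odd map give the required covering of $\CP^{2p-1}$.

Conversely, let $A_1,\ldots,A_r$ be such a covering by non-empty sets, and choose a metric $d$. The map
$$
x\longmapsto\bigl(d(x,A_i)-d(jx,A_i)\bigr)_{1\leq i\leq r-1}
$$
is odd. At a zero, neither $x$ nor $jx$ can lie in an $A_i$ with $i<r$, so both would lie in $A_r$. Hence there is no zero, and $\ell(p)\leq r-1$.
\end{proof}

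\section{Lens spaces and Adams filtration}
The upper bound $s(L^{4p-1}(m))\leq\ell(p)$ follows from~(\ref{proj}) and Theorem~\ref{main}. In parts (a)--(c) of Theorem~\ref{lens}, only the opposite inequality needs proof.

\begin{proof}[Proof of the first assertions and of part (a) in Theorem~\ref{lens}]
If $m_1$ is even and divides $m_2$, there is an equivariant projection $L^{4p-1}(m_1)\to L^{4p-1}(m_2)$. This gives monotonicity in $k$, and also the inequality $s(L^{4p-1}(2^k))\leq s(L^{4p-1}(m))$.

For the reverse inequality, put $q=s(L^{4p-1}(2^k))$. Then $q\geq2p+1$ by Theorem~\ref{stolz}, and $e_{Q(2^k)}(q)=0$. The covering $Y_{Q(2^k)}\to Y_{Q(m)}$ has odd degree, so $e_{Q(m)}(q)=0$ by Lemma~\ref{transfer}. Proposition~\ref{euler} now gives $s(L^{4p-1}(m))\leq q$.

If $p\equiv2,3\pmod4$, then $s(\RP^{4p-1})=\ell(p)$ by Theorem~\ref{stolz}. Part (a) follows from~(\ref{proj}).
\end{proof}

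For part (b) we show that a class killed by passage from $N$ to $Q(2^k)$ has high Adams filtration, and that a non-zero Euler class cannot have such high filtration. Adams' vanishing theorem, which we use for the second step, is also a main tool in~\cite{S}.

\medskip
Write $Y=Y_N$, and let $Z_q$ be the Spanier--Whitehead dual of $Y^{-q\sigma}$, so that $e_N(q)\in\pi_0(Z_q)$. For even $l$, let $D_l$ be the real representation $\mathbb{C}$ of $N$ on which $z\in S^1$ acts by $z^l$ and $j$ acts by conjugation. Cohomology in this section has coefficients in $\mathbb{F}_2$.

\begin{lemma}\label{high}
If $e_{Q(2^k)}(q)=0$, then $e_N(q)$ has mod $2$ Adams filtration at least $k-1$.
\end{lemma}

\begin{proof}
The group $N$ acts transitively on the circle $S(D_m)$, and the stabilizer of $1$ is $Q(m)$. So $Y_{Q(m)}$ is the sphere bundle of $D_m$ over $Y$, and there is a cofibre sequence
$$
Y_{Q(m)}^{-q\sigma}\longrightarrow Y^{-q\sigma}\longrightarrow Y^{D_m-q\sigma}
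$$
whose second map is induced by the zero section. By hypothesis, $e_N(q)$ factors through this second map when $m=2^k$.

Squaring is an $N$-map $S^{D_l}\to S^{D_{2l}}$ that fixes $0$ and $\infty$. The zero section therefore factors as
$$
Y^{-q\sigma}\longrightarrow Y^{D_2-q\sigma}\longrightarrow Y^{D_4-q\sigma}\longrightarrow\cdots\longrightarrow Y^{D_{2^k}-q\sigma}.
$$
Each of the last $k-1$ maps has degree $2$ on the fibres, so it is zero in cohomology by the Thom isomorphism. Their duals are then zero in cohomology as well, and the lemma follows.
\end{proof}

\begin{lemma}\label{low}
Suppose that $q\geq2p+1$ and $q\not\equiv0\pmod4$. An element of $\pi_0(Z_q)$ of $2$-power order and Adams filtration at least $p+1$ is zero.
\end{lemma}

\begin{proof}
The manifold $Y$ is the projectivization of a real rank $3$ bundle over $\HP^{p-1}$, and $\sigma$ is its tautological line bundle. Hence
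$$
H^*(Y)=\mathbb{F}_2[w,v]/(w^3,v^p),
$$
where $w=w_1(\sigma)$ and $v$ is a class of degree $4$ pulled back from $\HP^{p-1}$. Under the Thom isomorphism, $\mathrm{Sq}^1$ on $H^*(Y^{-q\sigma})$ corresponds to $\mathrm{Sq}^1+qw$ on $H^*(Y)$. The homology of this operator is spanned by the classes $v^i$ when $q$ is even, and by the classes $w^2v^i$ when $q$ is odd. Since $q\not\equiv0\pmod4$, it vanishes in degree $q$. By duality, the $\mathrm{Sq}^1$-homology of $M=H^*(Z_q)$ vanishes in degree $0$. Also, $M$ is zero in degrees below $-d$, where
$$
d=\dim Y-q=4p-2-q\leq2p-3.
$$

Let $A$ be the Steenrod algebra, and let $A_0$ be the subalgebra generated by $\mathrm{Sq}^1$. We use the following form of Adams' vanishing theorem~\cite[Theorem~2.1]{A}. If an $A$-module $K$ is free over $A_0$ and is zero in degrees below $c$, then $\mathrm{Ext}_A^{s,t}(K,\mathbb{F}_2)=0$ for $t<c+3s-2$.

Take $K$ to be the kernel of the augmentation $(A/A\mathrm{Sq}^1)\otimes M\to M$. The positive-degree part of $A/A\mathrm{Sq}^1$ is free over $A_0$ and starts in degree $2$. So $K$ is free over $A_0$, and we may take $c=2-d$. By change of rings, there is an exact sequence
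$$
\mathrm{Ext}_A^{s-1,s}(K,\mathbb{F}_2)\longrightarrow\mathrm{Ext}_A^{s,s}(M,\mathbb{F}_2)\longrightarrow\mathrm{Ext}_{A_0}^{s,s}(M,\mathbb{F}_2).
$$
For $s>0$, the right-hand group is dual to the $\mathrm{Sq}^1$-homology of $M$ in degree $0$, so it vanishes. The left-hand group vanishes when $d<2s-3$, and this holds for $s\geq p+1$.

Thus the Adams spectral sequence of $Z_q$ is zero in stem $0$ in all filtrations $s\geq p+1$. An element of filtration at least $p+1$ is therefore zero in the $2$-completion of the finitely generated group $\pi_0(Z_q)$. If its order is a power of $2$, it is zero.
\end{proof}

\begin{proof}[Proof of part (b) in Theorem~\ref{lens}]
By part (a), we may assume that $p\equiv0,1\pmod4$. We may also assume that $m=2^k$. Put $q=\ell(p)-1\geq2p+1$. This number is odd, unless $p\equiv4\pmod8$, in which case $q\equiv2\pmod4$. So Lemma~\ref{low} applies.

Suppose that $s(L^{4p-1}(m))\leq q$. By Proposition~\ref{euler} and Lemma~\ref{high}, the class $e_N(q)$ has Adams filtration at least $k-1\geq p+1$. By Lemmas~\ref{transfer} and~\ref{low}, it is zero. This contradicts~(\ref{critical}).
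\end{proof}

\section{Lens spaces and equivariant $KO$-theory}
When $4$ divides $p$, an obstruction is already visible in much smaller quaternion groups. Part (c) of Theorem~\ref{lens} follows at once from the next result, since $\ell(p)=2p+3$ for $p\equiv4\pmod8$. The corresponding bound for the whole group $\Pin$, and the use of equivariant $KO$-theory to prove it, are due to Furuta and Kametani~\cite{FK}.

\begin{proposition}\label{ko}
If $p$ is a positive multiple of $4$ and $m=2^k>2p$, then $s(L^{4p-1}(m))\geq2p+3$.
\end{proposition}

Fix such $p$ and $m$, and put $G=Q(m)$ and $T=C_m$. The proof takes place in the ring
$$
R=RO(G)\big/\operatorname{Ind}_T^GRO(T).
$$
The irreducible real representations of $G$ are:
\begin{itemize}
\item the four lines $1,\sigma,\sigma',\sigma''$, where $D_0=1+\sigma$ and $D_{m/2}=\sigma'+\sigma''$;
\item the planes $D_l$, for even $l$ with $0<l<m/2$;
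\item one $4$-dimensional representation $H_l$ for each odd $l$ with $0<l<m/2$, where $H_1=\HH$.
\end{itemize}
The two real characters of $T$ induce $D_0$ and $D_{m/2}$. The rotation representation of weight $l$, for $0<l<m/2$, induces $2D_l$ if $l$ is even and $H_l$ if $l$ is odd. Consequently
\begin{equation}\label{R}
R=\mathbb{Z}\{1\}\oplus\mathbb{Z}\{\sigma'\}\oplus J,\qquad J=\bigoplus_{0<2i<m/2}\mathbb{F}_2\{D_{2i}\},
\end{equation}
and $\sigma=-1$ in $R$. The subgroup $J$ is the torsion ideal of $R$.

\begin{lemma}\label{algebra}
Every element of $J$ is nilpotent, and $D_2^{\,i}\neq0$ in $R$ for $0<2i<m/2$.
\end{lemma}

\begin{proof}
In $RO(G)$ we have $x^2\equiv\psi^2x\pmod2$. Since $G$ has exponent $m$, it follows that $x^m\equiv\psi^mx=\dim x\pmod2$. An element $x\in J$ has a representative of even dimension, so $x^m\in2R$. As $2x=0$, we get $x^{m+1}=0$.

Comparison of characters shows that $D_2^{\,i}$ is the sum of $D_{2i}$ and an integral combination of the $D_{2i'}$ with $0\leq i'<i$. By~(\ref{R}), it is non-zero when $0<2i<m/2$.
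\end{proof}

Let $KO$ denote the equivariant real $K$-theory spectrum, and put $B_n=\pi_0^G(KO\wedge S^{n\sigma})$. Thus $B_0=RO(G)$. We abbreviate $a_\sigma$ to $a$.

\begin{lemma}\label{sequence}
Multiplication by $a^2$ identifies $R$ with the kernel of the restriction $B_2\to\pi_{-2}^T(KO)$. The group $\pi_{-2}^T(KO)$ is torsion-free.
\end{lemma}

\begin{proof}
The irreducible real representations of $T$ are of real or complex type. So $\pi_n^T(KO)$ is a sum of copies of the non-equivariant groups $\pi_n(KO)$ and $\pi_n(KU)$; see~\cite{Se}. In particular, it is zero for $n=-1$ and torsion-free for $n=-2$.

The cofibre sequence $(G/T)_+\to S^0\to S^\sigma$ and its smash product with $S^\sigma$ now give exact sequences
$$
RO(T)\xrightarrow{\operatorname{Ind}}B_0\xrightarrow{\ a\ }B_1\longrightarrow0
$$
and
$$
0\longrightarrow B_1\xrightarrow{\ a\ }B_2\xrightarrow{\operatorname{Res}}\pi_{-2}^T(KO).
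$$
Together they prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ko}]
Write $p=4r$, and suppose that there is a $G$-map $S(p\HH)\to S((8r+2)\sigma)$. Its radial extension is a based $G$-map
$$
f\colon S^{p\HH}\longrightarrow S^{8r\sigma}\wedge S^{2\sigma}
$$
with $f(0)=0$.

The representations $2\HH$ and $8\sigma$ factor through $SU(4)$, so they are spin representations of dimension $8$. They have Bott classes, which give Thom isomorphisms in equivariant $KO$-theory~\cite{At}. The complexifications of the associated Euler classes are $(2-h)^2$ and $(1-\sigma)^4$, where $h$ denotes $\HH$ regarded as a complex representation of dimension $2$. In $RO(G)$, these Euler classes are
$$
4-2H_1+D_0+D_2\qquad\text{and}\qquad8(1-\sigma).
$$
Their images in $R$ are $4+D_2$ and $16$.

Smash the Bott class of $8r\sigma$ with the identity of $S^{2\sigma}$, and pull the result back along $f$. By the Thom isomorphism, we obtain $\beta$ times the Bott class of $p\HH$, for a unique $\beta\in B_2$. Restricting to $S^0\subset S^{p\HH}$ gives
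\begin{equation}\label{degree}
\beta\cdot(4-2H_1+D_0+D_2)^{p/2}=a^2\bigl(8(1-\sigma)\bigr)^r.
\end{equation}

We claim that $\beta$ restricts to zero on $T$. Its restriction complexifies to an element $\chi\in\pi_{-2}^T(KU)\cong R(T)$. Since $a$ restricts to zero on $T$, equation~(\ref{degree}) gives $\chi\cdot(2-h)^p=0$. The character of $2-h$ vanishes only at the identity, so the character of $\chi$ vanishes at every other element. It vanishes at the identity too, because the non-equivariant group $\pi_{-2}(KO)$ is zero. Thus $\chi=0$. Complexification followed by realification is multiplication by $2$, and $\pi_{-2}^T(KO)$ is torsion-free. This proves the claim.

By Lemma~\ref{sequence}, $\beta=a^2\beta_0$ with $\beta_0\in R$, and~(\ref{degree}) becomes $\beta_0(4+D_2)^{p/2}=16^r$ in $R$. Since $2D_2=0$ in $R$, this says that
$$
\beta_0\bigl(2^p+D_2^{\,p/2}\bigr)=2^p.
$$
The ring $R/J$ is torsion-free, so $\beta_0=1+x$ for some $x\in J$. The equation then reduces to $(1+x)D_2^{\,p/2}=0$. By Lemma~\ref{algebra}, the element $1+x$ is a unit, and $D_2^{\,p/2}\neq0$ because $p<m/2$. This contradiction completes the proof.
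\end{proof}

\begin{example}{\em
For $p=4$, the level of $L^{15}(m)$ is $9$ when $m\equiv2\pmod4$, and it is $11$ when $16$ divides $m$. When the exact power of $2$ dividing $m$ is $4$ or $8$, our results only place the level between these two values.
}\end{example}

\end{document}
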